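\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}[lemma]{Proposition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\NN}{\mathcal{N}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\dimH}{\operatorname{dim_H}}
\newcommand{\arccosh}{\operatorname{arccosh}}

\begin{document}

\title[A short proof of zero Hausdorff dimension]{A Short Proof of Zero Hausdorff Dimension for the Critical Almost Mathieu Operator}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Last and Shamis showed that the spectrum of the critical almost Mathieu operator has Hausdorff dimension zero for a dense $G_\delta$ set of frequencies. We derive this from the weak continuity of the density of states and a covering argument. With two more elementary estimates, the same proof applies to every Liouville frequency.
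\end{abstract}

\maketitle

\section{Introduction}

For $\alpha,\theta\in\R$, the critical almost Mathieu operator acts on $\ell^2(\Z)$ by
\begin{gather*}
(H_{\alpha,\theta}\psi)(n)=\psi(n+1)+\psi(n-1)+V_{\alpha,\theta}(n)\psi(n),\\
V_{\alpha,\theta}(n)=2\cos(2\pi\alpha n+\theta).
\end{gather*}
We write $S(\alpha)=\bigcup_\theta\sigma(H_{\alpha,\theta})$ for the union of its spectra over all phases. This is a compact subset of $[-4,4]$.

When $\alpha$ is rational, $S(\alpha)$ is a finite union of intervals. When $\alpha$ is irrational, it is the spectrum for each $\theta$, and it is a Cantor set of Lebesgue measure zero \cite{Last,AK}. The purpose of this note is to give a short proof of the following result on its Hausdorff dimension.

\begin{theorem}[Last--Shamis \cite{LS}]\label{t:main}
For all $\alpha$ in a dense $G_\delta$ subset of $\R$, and for all $\theta$,
\[
\dimH\sigma(H_{\alpha,\theta})=0.
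\]
\end{theorem}

The first upper bound on the dimension is due to Last \cite{Last}, who obtained the value $\frac12$ for well approximated frequencies. Becker, Jitomirskaya and Krasovsky \cite{BJK} extended it to all irrational $\alpha$. On the other hand, the dimension is positive for a dense set of irrationals, by Helffer, Liu, Qu and Zhou \cite{HLQZ}, and for almost every $\alpha$, by a recent preprint of Qu and Wang \cite{QW}. Avila, Last, Shamis and Zhou \cite{ALSZ} strengthened Theorem~\ref{t:main}. They showed that the spectrum is null even for certain logarithmic gauge functions whenever the continued fraction denominators of $\alpha$ satisfy $\limsup q_n^{-1}\ln q_{n+1}>0$.

Both \cite{LS} and \cite{ALSZ} compare a rational $p/q$ with a nearby rational $P/Q$. Their main work is to bound the Lyapunov exponent for $P/Q$ from below at energies $E+i\eta$ extremely close to the real axis. This is done by controlling long products of weakly hyperbolic matrices. In \cite{LS}, $\eta$ has to be exponentially small in $Q$, since the dimension is estimated from the total length of the $Q$ bands.

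We keep the comparison of two rationals, but we never count the bands for $P/Q$. We measure sets directly by their Hausdorff content
\[
h_s(K)=\inf\Big\{\sum_j|I_j|^s:\ K\subset\bigcup_jI_j\Big\},\qquad 0<s<1,
\]
where the infimum is over countable covers by open intervals. Then $\eta$ can be fixed \emph{before} $P/Q$ is chosen, and at a fixed height $\eta$ the Lyapunov exponent is continuous in the frequency for a trivial reason. This leads to the key step.

\begin{theorem}\label{t:rational}
Let $\beta$ be rational and $0<s<1$. Then $h_s(S(\alpha))\to0$ as $\alpha\to\beta$ through rational values $\alpha\neq\beta$.
\end{theorem}

To return from $E+i\eta$ to the real axis we use a general property of logarithmic potentials.

\begin{theorem}\label{t:cover}
Let $\mu$ be a compactly supported probability measure on $\R$, and let $u(z)=\int\ln|z-y|\,d\mu(y)$. For $0<s<1$ and $\eta,t>0$,
\[
h_s\big(\{E\in\R:\ u(E+i\eta)>u(E)+t\}\big)\le C_s\,\frac{\eta^s}{t},
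\]
where $C_s$ depends only on $s$.
\end{theorem}

The argument does not recover the exponential measure estimate of \cite{LS} or the logarithmic gauges of \cite{ALSZ}. It does, however, give zero dimension for a larger explicit class of frequencies. The following complement appears to be new, and is not needed for Theorem~\ref{t:main}.

\begin{theorem}\label{t:liouville}
Let $\alpha$ be irrational and $\tau>9$. If $|\alpha-p/q|<q^{-\tau}$ for infinitely many fractions $p/q$, then $\dimH S(\alpha)\le3/\sqrt\tau$. In particular, $\dimH S(\alpha)=0$ for every Liouville number $\alpha$.
\end{theorem}

Section~\ref{s:prel} collects standard facts. Theorems~\ref{t:cover}, \ref{t:rational} and \ref{t:main} are proved, in this order, in Sections~\ref{s:cover}--\ref{s:main}, and Theorem~\ref{t:liouville} in Section~\ref{s:liouville}.

Several of the ideas are borrowed. From \cite{LS} we take the use of Chambers' formula to isolate finitely many exceptional energies, and the passage through complex energies, which goes back to Surace \cite{Surace}. Theorem~\ref{t:cover} is the analogue for Hausdorff content of Surace's lemma; a closely related version for Frostman measures is in \cite[Section~2]{ALSZ}. Its proof is the classical argument behind Cartan's lemma \cite[Lecture~11]{Levin}, and convergence of potentials in Hausdorff content is familiar in function theory \cite{Azarin}. Avila and Damanik \cite{AD} combined continuity at complex energies with Baire's theorem in order to control the Lebesgue measure of the zero set of the Lyapunov exponent.

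\section{Preliminaries}\label{s:prel}

\paragraph{\bf Periodic operators}
All fractions are in lowest terms, with positive denominator. For $\alpha=p/q$, define the discriminant
\[
D_{\alpha,\theta}(E)=\operatorname{Tr}(T_q\cdots T_1),\qquad
T_n=\begin{pmatrix}E-V_{\alpha,\theta}(n)&-1\\1&0\end{pmatrix},
\]
and the density of states $\NN_{\alpha,\theta}$, which is the mean of the spectral measures of $H_{\alpha,\theta}$ at the basis vectors $\delta_1,\dots,\delta_q$. We use two textbook facts (see, e.g., \cite[Ch.~5]{Simon}). First,
\[
\sigma(H_{\alpha,\theta})=\{E\in\R:\ |D_{\alpha,\theta}(E)|\le2\}.
\]
Second, the Lyapunov exponent satisfies the Thouless formula at every $E\in\R$:
\begin{equation}\label{e:thouless}
\begin{split}
\gamma_{\alpha,\theta}(E)&:=\frac1q\arccosh\max\Big(1,\frac{|D_{\alpha,\theta}(E)|}2\Big)\\
&\phantom{:}=\int\ln|E-y|\,d\NN_{\alpha,\theta}(y).
\end{split}
\end{equation}

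\medskip
\paragraph{\bf Averaging over the phase}
For any real $\alpha$, define a probability measure $\NN_\alpha$ on $[-4,4]$ and its potential $\gamma_\alpha$ by
\begin{gather*}
\int f\,d\NN_\alpha=\int_0^{2\pi}\langle\delta_0,f(H_{\alpha,\theta})\delta_0\rangle\,\frac{d\theta}{2\pi},\\
\gamma_\alpha(z)=\int\ln|z-y|\,d\NN_\alpha(y).
\end{gather*}
Clearly $\gamma_\alpha(E+i\eta)\ge\gamma_\alpha(E)$ for real $E$ and $\eta$. A translation of the lattice only changes $\theta$. Hence, for rational $\alpha$, the measure $\NN_\alpha$ is the average of $\NN_{\alpha,\theta}$, and by \eqref{e:thouless}
\begin{equation}\label{e:average}
\gamma_\alpha(E)=\int_0^{2\pi}\gamma_{\alpha,\theta}(E)\,\frac{d\theta}{2\pi},\qquad E\in\R.
\end{equation}

\begin{prop}[Chambers \cite{Chambers}]\label{p:chambers}
For $\alpha=p/q$ there is a real monic polynomial $\Delta_\alpha$ of degree $q$ such that
\[
D_{\alpha,\theta}(E)=\Delta_\alpha(E)-2\cos q\theta.
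\]
\end{prop}

Thus $S(\alpha)=\{E\in\R:|\Delta_\alpha(E)|\le4\}$. Let $Z_\alpha$ be the set of real zeros of $\Delta_\alpha$; it has at most $q$ points. The next lemma is the only place in the proof of Theorem~\ref{t:main} where the value of the coupling matters.

\begin{lemma}\label{l:periodic}
Let $\alpha=p/q$. The function $\gamma_\alpha$ is continuous on $\R$, strictly positive on $\R\setminus Z_\alpha$, and smaller than $2/q$ on $S(\alpha)$.
\end{lemma}

\begin{proof}
Insert Chambers' formula into \eqref{e:thouless} and \eqref{e:average}. The integrand is nonnegative and jointly continuous in $(E,\theta)$. If $\Delta_\alpha(E)\ne0$, then $|D_{\alpha,\theta}(E)|>2$ for $\theta=0$ or for $\theta=\pi/q$, so the integral is positive. If $E\in S(\alpha)$, then $|D_{\alpha,\theta}(E)|\le6$ for all $\theta$, and $\arccosh3<2$.
\end{proof}

\paragraph{\bf Dependence on the frequency}
We need two known continuity properties. The first expresses the weak continuity of $\NN_\alpha$ (cf.\ \cite{AS}).

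\begin{lemma}\label{l:weak}
Fix $\eta>0$. As $\alpha\to\beta$, we have $\gamma_\alpha(E+i\eta)\to\gamma_\beta(E+i\eta)$ uniformly in $E\in[-4,4]$.
\end{lemma}

\begin{proof}
For each $k$, $\langle\delta_0,H_{\alpha,\theta}^k\delta_0\rangle$ is a polynomial in finitely many values of the potential. Hence the moments of $\NN_\alpha$ are continuous in $\alpha$. It remains to approximate $\ln|E+i\eta-y|$ uniformly on $[-4,4]^2$ by polynomials in $(E,y)$.
\end{proof}

\begin{prop}[Avron--van Mouche--Simon {\cite[Section~7]{AMS}}]\label{p:ams}
There are absolute constants $C,c_0>0$ such that, if $|\alpha-\alpha'|\le c_0$, every point of $S(\alpha')$ is within distance $C|\alpha-\alpha'|^{1/2}$ of $S(\alpha)$.
\end{prop}

\paragraph{\bf Hausdorff dimension}
The content $h_s$ is monotone and subadditive, and it does not change if closed intervals are allowed in the covers. If $h_s(K)=0$, then $\dimH K\le s$. We also use Vitali's covering lemma: any family of nondegenerate closed intervals of bounded length has a countable disjoint subfamily whose concentric fivefold enlargements cover the union of the family. See \cite[Ch.~2 and~4]{Mattila}.

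\section{Proof of Theorem~\ref{t:cover}}\label{s:cover}

For real $x$,
\[
\ln|x+i\eta|-\ln|x|=\int_{|x|}^\infty\frac{\eta^2\,dr}{r(r^2+\eta^2)}.
\]
Put $x=E-y$ and integrate with respect to $\mu$. Tonelli's theorem gives
\begin{equation}\label{e:layers}
u(E+i\eta)-u(E)=\int_0^\infty\mu([E-r,E+r])\,\frac{\eta^2\,dr}{r(r^2+\eta^2)},
\end{equation}
where both sides may equal $+\infty$.

Let $A=\int_0^\infty x^{s-1}(1+x^2)^{-1}\,dx$, which is finite. If
$\mu([E-r,E+r])\le(t/A)(r/\eta)^s$ for all $r>0$, the substitution $r=\eta x$ shows that \eqref{e:layers} is at most $t$. So every $E$ in the set under consideration is the center of an interval $I=[E-r,E+r]$ with
\[
r^s<\frac{A\eta^s}{t}\,\mu(I).
\]
These radii are bounded, since $\mu(I)\le1$. By Vitali's lemma there are disjoint intervals $I_j$ of this kind, with radii $r_j$, whose fivefold enlargements cover the set. Its content is therefore at most
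\[
\sum_j(10r_j)^s\le\frac{10^sA\eta^s}{t}\sum_j\mu(I_j)\le\frac{10^sA\eta^s}{t}.
\]
\qed

\section{Proof of Theorem~\ref{t:rational}}\label{s:rational}

The idea is as follows. Away from $Z_\beta$, the function $\gamma_\alpha$ inherits from $\gamma_\beta$ a positive lower bound at height $\eta$. Yet it is almost zero on $S(\alpha)$. By Theorem~\ref{t:cover}, such a drop can occur only on a set of small content.

Let $\beta=p/q$ and fix $\delta>0$. By Lemma~\ref{l:periodic} and compactness, there is $t>0$ such that
\begin{equation}\label{e:lower}
\gamma_\beta\ge3t\quad\text{on}\quad K=\{E\in[-4,4]:\ \dist(E,Z_\beta)\ge\delta\}.
\end{equation}
Next fix $\eta>0$. As $\alpha=P/Q\ne\beta$ tends to $\beta$, the denominator $Q$ tends to infinity. Using Lemma~\ref{l:weak}, we see that all such $\alpha$ close enough to $\beta$ satisfy
\begin{equation}\label{e:close}
\frac2Q\le t,\qquad\max_{|E|\le4}|\gamma_\alpha(E+i\eta)-\gamma_\beta(E+i\eta)|\le t.
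\end{equation}
If $E\in S(\alpha)\cap K$, then $\gamma_\alpha(E)<t$ by Lemma~\ref{l:periodic}, and so
\[
\gamma_\alpha(E+i\eta)\ge\gamma_\beta(E+i\eta)-t\ge\gamma_\beta(E)-t\ge2t>\gamma_\alpha(E)+t.
\]
Thus Theorem~\ref{t:cover}, with $\mu=\NN_\alpha$, bounds the content of $S(\alpha)\cap K$. The rest of $S(\alpha)$ lies in at most $q$ intervals of length $2\delta$. Hence \eqref{e:lower} and \eqref{e:close} imply
\begin{equation}\label{e:content}
h_s(S(\alpha))\le q(2\delta)^s+C_s\frac{\eta^s}{t}.
\end{equation}
Take the upper limit as $\alpha\to\beta$, then let $\eta\to0$, and finally let $\delta\to0$.
\qed

\section{Proof of Theorem~\ref{t:main}}\label{s:main}

For integers $k\ge2$, let
\[
U_k=\{\alpha\in\R:\ h_{1/k}(S(\alpha))<1/k\}.
\]
An open cover of the compact set $S(\alpha)$ also covers $S(\alpha')$ for all $\alpha'$ near $\alpha$, by Proposition~\ref{p:ams}. Hence $U_k$ is open. By Theorem~\ref{t:rational} its closure contains every rational, so it is dense. By Baire's theorem, $\bigcap_kU_k$ is a dense $G_\delta$ set.

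Let $\alpha\in\bigcap_kU_k$ and $0<s<1$. For every $k>1/s$, the set $S(\alpha)$ has a cover with $\sum_j|I_j|^{1/k}<1/k$. All these intervals have length less than $1$, so also $\sum_j|I_j|^s<1/k$. Thus $h_s(S(\alpha))=0$ for every $s\in(0,1)$, and $\dimH S(\alpha)=0$. Since $\sigma(H_{\alpha,\theta})\subset S(\alpha)$ for every $\theta$, the theorem follows.
\qed

\section{Proof of Theorem~\ref{t:liouville}}\label{s:liouville}

We only have to make \eqref{e:lower} and \eqref{e:close} quantitative.

\begin{lemma}\label{l:cubic}
There is an absolute constant $c>0$ such that, for rational $\beta$, $0<\delta\le1$, and $E\in[-4,4]$ with $\dist(E,Z_\beta)\ge\delta$, we have $\gamma_\beta(E)\ge c\delta^3$.
\end{lemma}

\begin{proof}
Write $\beta=p/q$. The polynomial $\Delta_\beta$ has constant sign on $(E-\delta,E+\delta)$. Take $\theta_0=\pi/q$ if this sign is positive, and $\theta_0=0$ if it is negative. By Chambers' formula $|D_{\beta,\theta_0}|>2$ on this interval, which therefore contains no spectrum of $H_{\beta,\theta_0}$.

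Let $r=\delta/4$ and $|\theta-\theta_0|\le r$. Since $\|H_{\beta,\theta}-H_{\beta,\theta_0}\|\le2r$, every $y\in\sigma(H_{\beta,\theta})$ satisfies $2r\le|E-y|\le8$. From \eqref{e:thouless} and $\gamma_{\beta,\theta}\ge0$ we get
\begin{align*}
2\gamma_{\beta,\theta}(E)&\ge2\gamma_{\beta,\theta}(E)-\gamma_{\beta,\theta}(E+r)-\gamma_{\beta,\theta}(E-r)\\
&=-\int\ln\Big(1-\frac{r^2}{(E-y)^2}\Big)\,d\NN_{\beta,\theta}(y)\ge\frac{r^2}{64}.
\end{align*}
Integrating over these $\theta$ in \eqref{e:average} gives $\gamma_\beta(E)\ge r^3/(128\pi)$.
\end{proof}

\begin{lemma}\label{l:lipschitz}
For $\alpha,\beta,E\in\R$ and $\eta>0$,
\[
|\gamma_\alpha(E+i\eta)-\gamma_\beta(E+i\eta)|\le4\pi|\alpha-\beta|\,\eta^{-2}.
\]
\end{lemma}

\begin{proof}
Fix $\theta$ and $v>0$, and write $R_\alpha=(H_{\alpha,\theta}-E-iv)^{-1}$, so that $\|R_\alpha\|\le1/v$. Let $W$ be multiplication by
\[
w(n)=\min(4,\,4\pi|\alpha-\beta||n|).
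\]
Then $|V_{\alpha,\theta}-V_{\beta,\theta}|\le w$ and $\|[H_{\beta,\theta},W]\|\le8\pi|\alpha-\beta|$. Since $W\delta_0=0$, we have $WR_\beta\delta_0=R_\beta[H_{\beta,\theta},W]R_\beta\delta_0$. The resolvent identity now gives
\[
\|(R_\alpha-R_\beta)\delta_0\|\le v^{-1}\|WR_\beta\delta_0\|\le8\pi|\alpha-\beta|\,v^{-3}.
\]
The derivative $\partial_v\gamma_\alpha(E+iv)$ is the average over $\theta$ of $\operatorname{Im}\,(R_\alpha\delta_0)(0)$. Hence the $v$-derivative of $(\gamma_\alpha-\gamma_\beta)(E+iv)$ is at most $8\pi|\alpha-\beta|v^{-3}$ in absolute value. This difference tends to zero as $v\to\infty$, and it remains to integrate from $\eta$ to $\infty$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:liouville}]
Fix $s$ with $3/\sqrt\tau<s<1$. Since $3/s+6/s^2<9/s^2<\tau$, we can choose $a$ and $b$ with
\[
as>1,\qquad bs>3a,\qquad3a+2b<\tau.
\]
Let $\beta=p/q$ and $\alpha'=P/Q$ be two of the given approximations to $\alpha$, with $Q>q$. Then $|\alpha'-\beta|\le2q^{-\tau}$. Set
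\[
\delta=q^{-a},\qquad t=c\delta^3/3,\qquad\eta=q^{-b}.
\]
Lemma~\ref{l:cubic} gives \eqref{e:lower}. If $q$ is large, then $8\pi q^{2b-\tau}\le t$. If moreover $Q\ge2/t$, Lemma~\ref{l:lipschitz} gives \eqref{e:close} with $\alpha'$ in place of $\alpha$. So \eqref{e:content} holds for $S(\alpha')$.

The set $S(\alpha')=\{|\Delta_{\alpha'}|\le4\}$ has at most $2Q$ boundary points. By Proposition~\ref{p:ams}, for large $Q$ every point of $S(\alpha)\setminus S(\alpha')$ is within $CQ^{-\tau/2}$ of one of them. Therefore
\[
h_s(S(\alpha))\le2^sq^{1-as}+\frac{3C_s}{c}\,q^{3a-bs}+2(2C)^sQ^{1-\tau s/2}.
\]
All three exponents are negative. Letting $Q\to\infty$ and then $q\to\infty$, we obtain $h_s(S(\alpha))=0$. Thus $\dimH S(\alpha)\le3/\sqrt\tau$. A Liouville number satisfies the hypothesis for every $\tau$.
\end{proof}

\end{document}
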